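\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{idim}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal immediate extensions for commuting derivations]{Existence and Uniqueness of Maximal Immediate Extensions for Commuting Derivations}
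\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A valued field of equicharacteristic zero with finitely many commuting small derivations has a spherically complete immediate extension if its residue field has injective dimension at most one over its ring of linear differential operators. The extension is unique if that dimension is zero. Neither condition on the residue field can be weakened. For one derivation this proves the uniqueness conjecture of Aschenbrenner, van den Dries, and van der Hoeven.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix $m\in\N$. Differential rings and fields will carry $m$ commuting derivations $\partial_1,\dots,\partial_m$. By a \emph{valued differential field} we mean a differential field $K$ with a valuation $v\colon K^\times\to\Gamma$ of equicharacteristic zero for which the derivations are \emph{small}: $\partial_i\fo\subseteq\fo$, where $\fo$ is the maximal ideal of the valuation ring $\cO$. Then $\partial_i\cO\subseteq\cO$ by \cite[Lemma~4.4.2]{ADH}, so the residue field $k=\cO/\fo$ is a differential field. An \emph{extension} of $K$ is again required to have commuting small derivations. It is \emph{immediate} if it has value group $\Gamma$ and residue field $k$.

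A differential field $k$ is a left module over its ring $k[\partial_1,\dots,\partial_m]$ of linear differential operators. Let $\id k$ be the injective dimension of this module, and call $k$ \emph{injective} if $\id k=0$. Injectivity says that every system of linear equations $A_1y=b_1,\dots,A_py=b_p$ over $k$ that satisfies its compatibility conditions is solvable in $k$. We prove:

\begin{mainthm}
Let $k$ be a differential field of characteristic zero.
\begin{enumerate}
\item[\textup{(i)}] Every valued differential field with residue field $k$ has a spherically complete immediate extension if and only if $\id k\le 1$.
\item[\textup{(ii)}] Every valued differential field $K$ with residue field $k$ has exactly one such extension, up to isomorphism over $K$, if and only if $\id k=0$.
\end{enumerate}
\end{mainthm}

\noindent
For $m=0$ these are the theorems of Krull \cite{Kr} and Kaplansky \cite{Ka} in equicharacteristic zero. For $m=1$ the ring $k[\partial]$ is a principal left ideal domain, so injective modules are the divisible ones and $\id k\le1$ always holds. Part (i) is then the main theorem of Aschenbrenner, van den Dries, and van der Hoeven \cite{Max}, for small derivations. Their formulation, with continuous derivations and strict extensions, is recovered at the end of Section~\ref{sec:construct}. For $m=2$ part (i) shows that existence can fail, for instance with residue field $\Q(x_1,x_2)$. I know of no earlier result on either question for several commuting derivations.

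\subsection*{Uniqueness}
For $m=1$, injectivity of $k$ means that $k$ is \emph{linearly surjective}: every nonzero operator maps $k$ onto $k$. In that case all extensions are strict in the sense of \cite{Max}, by Lemma~1.3 there. So part (ii) proves the conjecture in \cite[Section~7]{Max}:

\begin{maincor}
A valued field with one small derivation and linearly surjective differential residue field has a unique spherically complete immediate strict extension, up to isomorphism over it.
\end{maincor}

\noindent
This was known for monotone fields \cite[Theorem~7.4.3]{ADH}, following Scanlon \cite{Sc}. Van den Dries and Pynn-Coates \cite{DP} proved it when $\Gamma$ is the union of its convex subgroups of finite rank, and record Gehret's extension to the case that the convex subgroups are well-ordered. Pynn-Coates \cite{PC} proved it for asymptotic fields. We also obtain the companion conjecture of \cite{DP} on differentially algebraic extensions (Corollary~\ref{dalg}), and we answer negatively the question in \cite{Max} whether uniqueness always holds for $\Gamma=\Z^2$.

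The theorem concerns all $K$ with a given residue field. An individual $K$ may have a unique extension for other reasons, for example because $\Gamma=\Z$. For $m\ge2$ we do not treat derivations that are merely continuous.

\subsection*{The method}
The papers above work with minimal differential polynomials of pseudocauchy sequences. Here existence and uniqueness both come from Theorem~\ref{lift}, which finds a spherically complete immediate extension of $K$ inside a given $K$-algebra $E$. Taking for $E$ a product of two fields gives uniqueness, and taking a ring of dual numbers extends a further derivation.

To prove it we measure how far the $r$-jet of an element of $E$ is from generating an immediate extension. Section~\ref{sec:poly} shows that this distance is attained. In Section~\ref{sec:jets} Macaulay's theorem on Hilbert functions shows that it is eventually independent of $r$, and injectivity is used to decrease it. Section~\ref{sec:counter} contains the counterexamples.

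\subsection*{Notations and conventions}
As in \cite{ADH}, $\Gamma_\infty=\Gamma\cup\{\infty\}$, and $f\preceq g$, $f\prec g$, $f\asymp g$, $f\sim g$ stand for $vf\ge vg$, $vf>vg$, $vf=vg$, $f-g\prec f$. The valuation of a tuple or polynomial is the minimum over its entries or coefficients. A bar denotes reduction to the residue field or ring. A valued field is spherically complete iff it has no proper immediate valued field extension \cite{Ka}.

Let $\Theta$ be the free commutative monoid on $\partial_1,\dots,\partial_m$, and $\Theta_r$ the set of its elements of degree at most $r$. We write $k[\Theta]$ for the ring of operators, which is left noetherian, and $k[\Theta]_r$ for the span of $\Theta_r$. We order $\Theta$ degree-lexicographically and denote leading monomials by $\lm$, so $\lm(\theta A)=\theta\lm(A)$. The ring of differential polynomials is $K\{Y\}=K[\theta Y:\theta\in\Theta]$. Three standard facts will be used:
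\begin{enumerate}
\item[(I1)] A $k[\Theta]$-module $N$ is injective iff every $k[\Theta]$-linear map from a left ideal to $N$ has the form $A\mapsto Au$ with $u\in N$.
\item[(I2)] If $k\subseteq N$ and $N$ is injective, then $\id k\le1$ iff $N/k$ is injective.
\item[(I3)] An injective $k[\Theta]$-module is injective over $k[\partial_1,\dots,\partial_{m-1}]$, and over $k_0[\Theta]$ for each differential subfield $k_0$ of $k$. (The ring $k[\Theta]$ is free as a right module over either subring.)
\end{enumerate}

\section{Preliminaries}

\noindent
\emph{In this section and the next there are no derivations, and $K$ is a valued field of equicharacteristic zero.}

\subsection*{Valued algebras}
A \emph{valued $K$-algebra} is a commutative ring $E\supseteq K$ with a map $v\colon E\to\Gamma_\infty$ that extends the valuation of $K$ and satisfies
$$vf=\infty\Leftrightarrow f=0,\qquad v(f+g)\ge\min(vf,vg),\qquad v(fg)\ge vf+vg.$$
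There may be zero divisors, but $v(fg)=vf+vg$ whenever $f\sim a\in K^\times$. Put $\cO_E=\{f:f\preceq1\}$, $\fo_E=\{f:f\prec1\}=\fo\cO_E$, and $\res E=\cO_E/\fo_E\supseteq k$.

A \emph{ball} is a set $\{f:v(f-a)\in U\}$ with $a\in E$ and $U\subseteq\Gamma_\infty$ nonempty and upward closed. It is \emph{closed} if $U=[\gamma,\infty]$ with $\gamma\in\Gamma$. We call $E$ \emph{spherically complete} if every chain of closed balls has a common point. Then every chain of balls has one, since between two distinct nested balls there is a closed ball. \emph{From now on $E$ is a spherically complete valued $K$-algebra.}

\begin{lemma}\label{hensel}
If $p\in\cO_E[T]$ has reduction $aT+b$ with $a\in k^\times$, then $p$ has exactly one zero in $\cO_E$.
\end{lemma}
\begin{proof}
Scale so that $a=1$. Then $\Phi(s)=s-p(s)$ satisfies $\Phi(s)-\Phi(t)\prec s-t$ for distinct $s,t\in\cO_E$. A strictly contracting self-map of a spherically complete ultrametric space has exactly one fixed point \cite{Pr}.
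\end{proof}

\noindent
In particular, every $f\in E$ with $f\sim a\in K^\times$ is a unit.

A \emph{lattice} is a module $\Lambda=M\cO^n$ with $M\in\GL_n(K)$. We set $\Lambda_E=M\cO_E^n$ and call the cosets $x+\Lambda_E\subseteq E^n$ \emph{polydiscs}. Every lattice has a basis $f_1,\dots,f_n$ in which $f_2,\dots,f_n$ have first coordinate $0$.

\begin{lemma}\label{chain}
Every chain of polydiscs in $E^n$ has a common point.
\end{lemma}
\begin{proof}
The projections to the first coordinate form a chain of closed balls. The fibers over a common point of these form a chain of polydiscs in $E^{n-1}$. Use induction on $n$.
\end{proof}

\subsection*{Immediate tuples}
Let $X$ and $Z$ be $n$-tuples of indeterminates. Call $x\in E^n$ \emph{immediate} if for each nonzero $f\in K[x]$ there is $a\in K^\times$ with $f\sim a$. Then $x$ generates a subfield $K(x)$ of $E$, which is an immediate valued field extension of $K$, and $E$ is a valued $K(x)$-algebra. A \emph{conjugate} of an immediate $x$ is a tuple $x'$ with $vP(x')=vP(x)$ for all $P\in K[X]$. Then $P(x)\sim a\in K^\times$ implies $P(x')\sim a$, so $x'$ is immediate. Both notions are invariant under $\GL_n(K)$.

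Call $P\in K[X]$ \emph{stable at $x$} if $P=0$ or $P(x+Z)\sim a$ for some $a\in K^\times$. In the latter case $P(y)\sim a$ for all $y\in x+\cO_E^n$. So if every $P$ is stable at $x$, then $x$ is immediate and all points of $x+\cO_E^n$ are conjugates of $x$.

\begin{lemma}\label{linear}
Let $x$ be immediate. Suppose all $\partial P/\partial X_i$ are stable at $x$, but $P$ is not. Then for some $a\in K^\times$ the polynomial $aP(x+Z)$ lies in $\cO_E[Z]$ and has reduction $A+b$, with $A$ a nonzero linear form over $k$ and $b\in k$.
\end{lemma}
\begin{proof}
Since $P\notin K$, we can scale so that the gradient of $P$ at $x$ is $\asymp1$. Each coefficient of $P(x+Z)$ in degree at least $2$ is a rational multiple of a coefficient of positive degree of some $(\partial P/\partial X_i)(x+Z)$, and hence is $\prec1$. If $P(x)\succ1$, then $P$ would be stable at $x$. Thus $P(x)\preceq1$.
\end{proof}

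\noindent
An \emph{embedding} is a $K$-algebra morphism that preserves $v$. Kaplansky's argument \cite{Ka} works with $E$ as the target:

\begin{lemma}\label{extend}
Let $F\supseteq F_0\supseteq K$ be immediate valued field extensions. Every embedding $F_0\to E$ extends to $F$.
\end{lemma}
\begin{proof}
By \cite{Kr} we may assume $F$ is spherically complete. By Zorn's lemma it suffices to assume $F_0=K\ne F$ and to embed $K(z)$ for some $z\in F\setminus K$. Fix $b\in F\setminus K$, and for $a\in K$ take $g_a\in K$ with $g_a\asymp b-a$. The balls $B_a=a+g_a\cO$ form a chain with no common point in $K$. We also consider the corresponding balls in $F$ and in $E$.

Call $P\in K[T]$ \emph{good} if $P(a+g_aT)$ is stable at $0$ for some $a$, and hence for all sufficiently small $B_a$. A nonzero good $P$ has the same valuation, an element of $\Gamma$, at all common points of the $B_a$ in $F$ and in $E$. If all $P$ are good, send $b$ to a common point of the $B_a$ in $E$.

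Otherwise take $P$ of least degree that is not good. It is irreducible, since products of good polynomials are good. By Lemmas~\ref{linear} and~\ref{hensel} it has exactly one zero in each sufficiently small $B_a$, both in $F$ and in $E$. So it has zeros $z\in F\setminus K$ and $z'\in E$ lying in all $B_a$. All polynomials of lower degree are good, so $z\mapsto z'$ defines an embedding of $K(z)$.
\end{proof}

\section{Immediate Tuples in Polydiscs}\label{sec:poly}

\noindent
For immediate $x\in E^n$, let $V(x)$ be the $k$-vector space of linear forms $A\in k[Z]$ that are the reduction of $P(x+Z)\in\cO_E[Z]$ for some $P\in K[X]$. Such a $P$ satisfies $P(x)\prec1$. Evaluating it at a conjugate gives
\begin{equation}\label{tangent}
A(\overline{x'-x})=0\quad\text{for $A\in V(x)$ and every conjugate $x'\in x+\cO_E^n$ of $x$.}
\end{equation}

\subsection*{Adapted coordinates}
For $J\subseteq\{1,\dots,n\}$ we write $x_J$ for the subtuple indexed by $J$. The proof of (ii) below is a valuation-theoretic form of Thom's lemma.

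\begin{lemma}\label{structure}
Let $x\in E^n$ be immediate. There is $J\subseteq\{1,\dots,n\}$ such that:
\begin{enumerate}
\item[\textup{(i)}] every polynomial in $K[X_J]$ is stable at $x$;
\item[\textup{(ii)}] if $x'\in E^n$ is conjugate to $x$ and $x'_J-x_J\preceq1$, then $x'-x\preceq1$;
\item[\textup{(iii)}] for each $u\in\cO_E^J$, some conjugate $x'\in x+\cO_E^n$ of $x$ has $x'_J=x_J+u$;
\item[\textup{(iv)}] the space of linear forms over $k$ is the direct sum of $V(x)$ and $\sum_{j\in J}kZ_j$.
\end{enumerate}
If $Z_1\notin V(x)$, we can arrange $1\in J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{extend}, (i) and (ii) imply (iii). By (iii) and \eqref{tangent}, the sum in (iv) is direct. We prove the remaining assertions by induction on $n$.

If all polynomials are stable at $x$, take $J=\{1,\dots,n\}$. Otherwise take an unstable $P$ of least degree. By Lemma~\ref{linear}, after scaling $P$ and subtracting a constant, $P(x+Z)$ has as its reduction a nonzero $A\in V(x)$. Choose $i$ such that $Z_i$ occurs in $A$, with $i\ne1$ if $Z_1\notin V(x)$. Let $x^\flat$ be $x$ without its $i$th entry, and take $J$ as given by the inductive hypothesis for $x^\flat$. Since $V(x^\flat)+kA\subseteq V(x)$, only (ii) requires proof.

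Let $x'$ be as in (ii). By induction, $x'_j-x_j\preceq1$ for $j\ne i$. Let $p\in E[T]$ result from $P$ by substituting $T$ for $X_i$ and $x'_j$ for $X_j$, $j\ne i$. Then $p(x_i)\preceq1$ and $p(x_i')=P(x')\prec1$. For $l\ge1$ the polynomial $\partial^lP/\partial X_i^l$ is stable at $x$. If it is zero, put $c_l=0$. Otherwise stability and conjugacy give $c_l\in K^\times$ with
$$p^{(l)}(x_i)\ \sim\ c_l\ \sim\ p^{(l)}(x_i').$$
Note that $c_1\asymp1$. Suppose $h=x_i'-x_i\succ1$, and take $g\in K$ with $g\asymp h$. Let $d\ge1$ be largest such that $v(c_dg^d)$ is minimal. In the expansion
$$p^{(d-1)}(x_i')-p^{(d-1)}(x_i)\ =\ \sum_{l\ge d}\frac{p^{(l)}(x_i)}{(l-d+1)!}\,h^{l-d+1}$$
the term with $l=d$ is $\asymp c_dg$ and the others are $\prec c_dg$. But the left side is $\preceq1\prec c_1g$ if $d=1$, and is $\prec c_{d-1}\preceq c_dg$ if $d\ge2$. This contradiction proves (ii).
\end{proof}

\begin{cor}\label{criterion}
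Let $x$ be immediate and $u\in\cO_E^n$. Then $x+u+\fo_E^n$ contains an immediate tuple iff $A(\bar u)\in k$ for all $A\in V(x)$.
\end{cor}
\begin{proof}
If $x'$ is such a tuple and $P(x+Z)$ reduces to $A$, then $A(\bar u)=\overline{P(x')}\in k$. Conversely, suppose all $A(\bar u)$ lie in $k$. Take $a\in\cO^n$ with $A(\bar a)=A(\bar u)$ for all $A\in V(x)$. By Lemma~\ref{structure}(iii), some conjugate $x'\in x+\cO_E^n$ of $x$ has $x'_J=(x+u-a)_J$. By \eqref{tangent} and Lemma~\ref{structure}(iv), $\overline{x'-x}=\bar u-\bar a$. So $x'+a$ is as required.
\end{proof}

\noindent
For $M\in\GL_n(K)$ put $V(x,M)=V(M^{-1}x)$. This is the space of linear forms that are reductions of polynomials $P(x+MZ)$.

\begin{cor}\label{monotone}
Let $x$ be immediate and $M'\cO^n\subseteq M\cO^n$. Then $\dim V(x,M')\le\dim V(x,M)$.
\end{cor}
\begin{proof}
We may assume $M$ is the identity. Take $J$ as in Lemma~\ref{structure}. Give $K(X)$ the valuation induced by $P\mapsto P(x+M'Z)$ from the gaussian valuation of $K(x)(Z)$. Its residue field contains $V(x,M')$, so has transcendence degree at least $\dim V(x,M')$ over $k$. By Lemma~\ref{structure}(i), $K(X_J)$ has residue field $k$. Hence that transcendence degree is at most $n-|J|=\dim V(x)$.
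\end{proof}

\subsection*{Chains of polydiscs}

\begin{lemma}\label{conjchain}
Let $x\in E^n$ be immediate. If each member of a chain of polydiscs contains a conjugate of $x$, then so does their intersection.
\end{lemma}
\begin{proof}
We first show that for a lattice $\Lambda$, the first coordinates of the conjugates of $x$ in $x+\Lambda_E$ form a ball. Let $x'$ be such a conjugate, with $h=x_1'-x_1\ne0$. It suffices to show that every $b$ with $b-x_1\preceq h$ occurs as a first coordinate. Take $g\in K$ with $g\asymp h$, and replace $\Lambda$ by the lattice $\{a\in\Lambda:a_1\preceq g\}$; we still have $x'\in x+\Lambda_E$. After a linear change of coordinates in which the new first coordinate is $X_1/g$, we have $\Lambda=\cO^n$ and $h\asymp1$. Then $Z_1\notin V(x)$ by \eqref{tangent}, and Lemma~\ref{structure}(iii) with $1\in J$ gives the claim. The same holds for the other coordinates.

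Now suppose $1\le j\le n$ and $x'$ is a conjugate of $x$ such that every polydisc of the chain contains a conjugate that agrees with $x'$ in the first $j-1$ entries. These are the conjugates of $x'$ over $K(x_1',\dots,x_{j-1}')$. By the claim over this field, their $j$th coordinates form a ball for each polydisc. These balls form a chain. Taking a common point and replacing $x'$ by a conjugate with that $j$th coordinate, we pass from $j-1$ to $j$. After $n$ steps we are done.
\end{proof}

\noindent
Using Lemma~\ref{extend}, fix a spherically complete immediate valued field extension $L\subseteq E$ of $K$. By the same lemma, every immediate tuple has a conjugate in $L^n$.

\begin{lemma}\label{transport}
Let $x$ and $x'\in x+\Lambda_E$ be immediate, and let $z\in L^n$ be conjugate to $x$. Then $z+\Lambda_L$ contains a conjugate of $x'$.
\end{lemma}
\begin{proof}
Assume $\Lambda=\cO^n$, and take $J$ for $x$ as in Lemma~\ref{structure}. By (i) there, $x'_J$ is conjugate to $x_J$, and hence to $z_J$. Lemma~\ref{extend} gives a conjugate $z'\in L^n$ of $x'$ with $z'_J=z_J$, and then an embedding $\iota\colon L\to E$ with $\iota z'=x'$. Now $\iota z$ is conjugate to $x$ and $(\iota z)_J=x'_J$. So $\iota z-x\preceq1$ by (ii). Hence $\iota(z-z')\preceq1$, and thus $z-z'\preceq1$.
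\end{proof}

\begin{prop}\label{compact}
If each member of a chain of polydiscs in $E^n$ contains an immediate tuple, then so does their intersection.
\end{prop}
\begin{proof}
We may assume the chain is a decreasing well-indexed family of polydiscs $x_\rho+(\Lambda_\rho)_E$ with $x_\rho$ immediate. We recursively choose conjugates $z_\rho\in L^n$ of $x_\rho$ such that the polydiscs $D_\rho=z_\rho+(\Lambda_\rho)_L$ decrease. Given the $z_\sigma$ for $\sigma<\rho$, each $D_\sigma$ contains a conjugate of $x_\rho$ by Lemma~\ref{transport}. So Lemma~\ref{conjchain}, applied in $L$, provides $z_\rho$.

By Lemma~\ref{chain} there is $z\in\bigcap_\rho D_\rho$, and $z$ is immediate because $z\in L^n$. An embedding $L\to E$ sending $z_\rho$ to $x_\rho$ sends $z$ into $x_\rho+(\Lambda_\rho)_E$. Thus every member of the given chain contains a conjugate of $z$, and Lemma~\ref{conjchain} applies.
\end{proof}

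\section{Jets}\label{sec:jets}

\noindent
\emph{From now on $K$ is a valued differential field. In this section $g$ ranges over $K^\times$.}

\subsection*{A valuation on jets}
Let $M_g$ be the matrix that expresses the $\theta(gY)$ in terms of the $\theta Y$, with $\theta$ ranging over $\Theta_r$ or over $\Theta$. It is lower triangular with $g$ on the diagonal, and its entries are integer multiples of derivatives of $g$. Moreover $M_{gh}=M_gM_h$. Since the derivations are small, $g\preceq1$ gives $M_g\preceq1$, and $g\prec1$ gives $M_g\prec1$. So the lattice $M_g\cO^{\Theta_r}$ depends only on $vg$ and decreases as $vg$ increases.

The next lemma is an elementary relative of the Equalizer Theorem \cite[Theorem~6.0.1]{ADH}. It needs no derivations on $E$.

\begin{lemma}\label{nu}
For $u\in E^{\Theta_r}$ there is $\nu(u)\in\Gamma_\infty$ such that for all $g$,
$$M_g^{-1}u\preceq1\ \Longleftrightarrow\ vg\le\nu(u),\qquad M_g^{-1}u\prec1\ \Longleftrightarrow\ vg<\nu(u).$$
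We have $\nu(u)\in\Gamma$ if $u\ne0$.
\end{lemma}
\begin{proof}
Let $u\ne0$. It suffices to find $h\in K^\times$ with $M_hu\asymp1$, for then $\nu(u)=-vh$ works. List the entries $u_1,u_2,\dots$ in the order of $\Theta$. Applying some $M_h$, we make the first nonzero entry $\asymp1$. Suppose $(u_1,\dots,u_{i-1})\asymp1$ and $u_i\succ1$. Take $h\in K^\times$ with $hu_i\asymp1$. Then $M_h\prec1$, so the first $i-1$ entries of $M_hu$ are $\prec1$ and the $i$th is $\asymp1$. Replace $u$ by $M_hu$ and continue.
\end{proof}

\noindent
The map $\nu$ is a valuation on the additive group $E^{\Theta_r}$, and its closed balls are polydiscs.

\subsection*{The distance to immediate jets}
A \emph{valued differential $K$-algebra} is a valued $K$-algebra with commuting derivations that extend those of $K$ and map $\cO_E$ into itself. They then also map $\fo_E=\fo\cO_E$ into itself. \emph{In the rest of this section $E$ is such an algebra, still spherically complete, and $\kappa=\res E$.} Thus $\kappa/k$ is a $k[\Theta]$-module.

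For $y\in E$ let $j_ry=(\theta y)_{\theta\in\Theta_r}$, and set
$$\beta_r(y)\ =\ \max\big\{\nu(j_ry-x):\ x\in E^{\Theta_r}\text{ immediate}\big\}\ \in\ \Gamma_\infty.$$
The maximum exists by Proposition~\ref{compact}. It equals $\infty$ iff $j_ry$ is immediate. Dropping coordinates shows $\beta_{r+1}(y)\le\beta_r(y)$. From $j_r(gu)=M_gj_ru$ we get $\nu(j_rz)\ge vz$ for $z\in E$, and so
\begin{equation}\label{lip}
\beta_r(z)\ \ge\ \min\big(\beta_r(y),v(z-y)\big)\qquad(y,z\in E).
\end{equation}

Suppose $vg\le\beta_r(y)$. Let $V_r(y,g)$ be the $k$-vector space of all $A\in k[\Theta]_r$ for which there is $P\in K\{Y\}$ of order at most $r$ such that
\begin{equation}\label{witness}
P(y+gY)\in\cO_E\{Y\}\text{ has reduction }A(Y)+c,\text{ for some }c\in\kappa.
\end{equation}
In this situation put $\chi_r(A)=c+k\in\kappa/k$. For a $k$-subspace $U$ of $k[\Theta]_r$ we let $U^+$ be the $k$-subspace $U+\partial_1U+\dots+\partial_mU$ of $k[\Theta]_{r+1}$.

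\begin{lemma}\label{chi}
Suppose $vg\le\beta_r(y)$.
\begin{enumerate}
\item[\textup{(i)}] The map $\chi_r\colon V_r(y,g)\to\kappa/k$ is well defined and $k$-linear. It is zero iff $vg<\beta_r(y)$.
\item[\textup{(ii)}] If $h\in K^\times$ and $vh\le vg$, then $\dim V_r(y,g)\le\dim V_r(y,h)$.
\item[\textup{(iii)}] If $vg\le\beta_{r+1}(y)$, then $V_r(y,g)^+\subseteq V_{r+1}(y,g)$, the map $\chi_{r+1}$ extends $\chi_r$, and $\chi_{r+1}(\partial_iA)=\partial_i\chi_r(A)$ for $A\in V_r(y,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $j_ry=x+M_gu$ with $x$ immediate and $u\preceq1$. Identify operators with linear forms in the variables $Z_\theta=\theta Y$. Then $P(y+gY)=P\big(x+M_g(u+Z)\big)$. So \eqref{witness} holds iff $P(x+M_gZ)$ has reduction $A+c-A(\bar u)$, and in that case $c-A(\bar u)=\overline{P(x)}\in k$. It follows that
$$V_r(y,g)=V(x,M_g),\qquad\chi_r(A)=A(\bar u)+k.$$
Now (i) is Corollary~\ref{criterion} for $M_g^{-1}x$. The same $x$ serves for $h$, so (ii) is Corollary~\ref{monotone}. For (iii), apply $\partial_i$ to \eqref{witness}: substitution and reduction commute with the derivations.
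\end{proof}

\subsection*{Eventual behavior}
For $N\subseteq\Theta_s$ let $N^+=N\cup\partial_1N\cup\dots\cup\partial_mN\subseteq\Theta_{s+1}$. By homogenizing, identify $\Theta_s$ with the set of monomials of degree $s$ in $m+1$ variables. Let $\Lex_s(d)$ consist of the $d$ lexicographically largest of these. Macaulay's theorem \cite{Mac}, in the form given in \cite[Section~6.3]{HH}, provides numbers $f_s(d)$ with
$$\Lex_s(d)^+=\Lex_{s+1}\big(f_s(d)\big),\qquad |N^+|\ge f_s(|N|)\ \text{ for all }N\subseteq\Theta_s.$$
Passing to leading monomials, we get $\dim U^+\ge f_s(\dim U)$ for every $k$-subspace $U$ of $k[\Theta]_s$.

\begin{prop}\label{eventual}
For each $y\in E$ the sequence $\big(\beta_r(y)\big)$ is eventually constant.
\end{prop}
\begin{proof}
Write $\beta_r=\beta_r(y)$. We may assume $\beta_r\in\Gamma$ for all $r\ge r_0$. For such $r$ take $g_r$ with $vg_r=\beta_r$, and put $V_s^r=V_s(y,g_r)$ for $s\le r$. By Lemma~\ref{chi}(ii), $\dim V^r_s$ is nondecreasing in $r$. It is bounded by $|\Theta_s|$, so it has an eventual value $d_s$, and $\dim V_s^r\le d_s$ throughout.

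Lemma~\ref{chi}(iii) for large $r$ gives $d_{s+1}\ge f_s(d_s)$. Hence the sets $\Lex_s(d_s)$ together span a monomial ideal. This ideal is finitely generated, so there is $s_0\ge r_0$ with $d_{s+1}=f_s(d_s)$ for all $s\ge s_0$.

Let $r\ge s_0$ be so large that $\dim V^r_{s_0}=d_{s_0}$. If $s_0\le s<r$ and $\dim V_s^r=d_s$, then
$$d_{s+1}\ \ge\ \dim V^r_{s+1}\ \ge\ \dim(V_s^r)^+\ \ge\ f_s(d_s)\ =\ d_{s+1}.$$
By induction, $V^r_{s+1}=(V^r_s)^+$ for $s_0\le s<r$. Suppose $\beta_r<\beta_{s_0}$. Then $\chi_{s_0}$ vanishes on $V^r_{s_0}$ by Lemma~\ref{chi}(i), so $\chi_r$ vanishes on $V^r_r$ by Lemma~\ref{chi}(iii). By (i) again, this contradicts $vg_r=\beta_r$. Thus $\beta_r=\beta_{s_0}$ for all large $r$.
\end{proof}

\noindent
Let $\beta(y)$ denote this eventual value.

\begin{lemma}\label{improve}
Suppose $\kappa/k$ is an injective $k[\Theta]$-module, and $\beta(y)\ne\infty$. Then there is $z\in E$ with $v(z-y)\ge\beta(y)$ and $\beta(z)>\beta(y)$.
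\end{lemma}
\begin{proof}
Take $g$ with $vg=\beta(y)$. By Lemma~\ref{chi}(iii), $\fa=\bigcup_rV_r(y,g)$ is a left ideal, and the $\chi_r$ combine to a $k[\Theta]$-linear map $\chi\colon\fa\to\kappa/k$. By (I1) there is $u\in\cO_E$ with $\chi(A)=A(\bar u)+k$ for all $A\in\fa$. Put $z=y-gu$. Then $\beta_r(z)\ge vg$ for all $r$, by \eqref{lip}.

Replacing $y$ by $z$ in \eqref{witness} amounts to substituting $Y-u$ for $Y$. This leaves $A$ unchanged and replaces $c$ by $c-A(\bar u)\in k$. So $\beta_r(z)>vg$ for all $r$, by Lemma~\ref{chi}(i). Proposition~\ref{eventual} for $z$ now gives $\beta(z)>vg$.
\end{proof}

\section{Constructing Immediate Extensions}\label{sec:construct}

\noindent
The positive halves of the main theorem both rest on the following result.

\begin{theorem}\label{lift}
Let $E$ be a spherically complete valued differential $K$-algebra such that $(\res E)/k$ is an injective $k[\Theta]$-module. Then some differential subfield of $E$ is, with the restriction of $v$, a spherically complete immediate extension of $K$.
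\end{theorem}
\begin{proof}
By Zorn's lemma there is a maximal differential subfield of $E$ that is an immediate extension of $K$. The hypotheses persist over it, so we may assume it is $K$. Let a nonempty chain of closed balls of $K$ be given, and let $C\ne\emptyset$ be the intersection of the corresponding balls of $E$. We show that $C$ meets $K$.

For $y\in E$ put $B_y=\{z\in E:v(z-y)\ge\beta(y)\}$. By \eqref{lip}, $z\in B_y$ implies $B_z\subseteq B_y$. Since $\beta(a)=\infty$ for $a\in K$, \eqref{lip} also gives $B_y\subseteq C$ for $y\in C$. By spherical completeness and Zorn's lemma, there is a minimal ball among the $B_y$ with $y\in C$. For such $y$, Lemma~\ref{improve} forces $\beta(y)=\infty$. So all $j_ry$ are immediate, and $\bigcup_rK(j_ry)$ is a differential subfield of $E$ that is immediate over $K$. By maximality, $y\in K$.
\end{proof}

\subsection*{Adding a derivation}

\begin{prop}\label{onemore}
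Suppose $k$ is injective and $L$ is a spherically complete immediate extension of $K$. Then every small derivation $\delta$ of $K$ that commutes with $\partial_1,\dots,\partial_m$ extends to a small derivation of $L$ that commutes with them.
\end{prop}
\begin{proof}
Let $E=L[\varepsilon]$ with $\varepsilon^2=0$ and all $\partial_i\varepsilon=0$. Make $E$ a differential $K$-algebra through $\tau(a)=a+\delta(a)\varepsilon$. Identify $E$ with $L^2$. Multiplication by $\tau(g)$ is then the matrix $M_g$ for the single derivation $\delta$ and $r=1$. So Lemma~\ref{nu} gives a map $\nu\colon E\to\Gamma_\infty$ with
$$\nu(f)\ge vg\ \Leftrightarrow\ f\in\tau(g)\cO_L[\varepsilon],\qquad \nu(f)>vg\ \Leftrightarrow\ f\in\tau(g)\fo_L[\varepsilon].$$
With $\nu$ as its valuation, $E$ is a valued differential $K$-algebra. It is spherically complete by Lemma~\ref{chain}. Its residue ring is $k[\varepsilon]=\tau(k)\oplus k\varepsilon$, and $k\varepsilon\cong k$ is injective.

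Let $F\subseteq E$ be given by Theorem~\ref{lift}. Each nonzero element of $F$ lies in $\tau(a)(1+\fo_L[\varepsilon])$ for some $a\in K^\times$. So setting $\varepsilon=0$ embeds $F$ into $L$ as a valued differential field over $K$. This embedding is onto, because $F$ is spherically complete. Its inverse has the form $b\mapsto b+\delta_L(b)\varepsilon$, where $\delta_L$ is a derivation that extends $\delta$ and commutes with the $\partial_i$. It is small since $\fo_F\subseteq\fo_L[\varepsilon]$.
\end{proof}

\begin{cor}\label{existinj}
If $k$ is injective, then $K$ has a spherically complete immediate extension.
\end{cor}
\begin{proof}
Use induction on $m$, the case $m=0$ being Krull's theorem. By (I3), $k$ is injective for the first $m-1$ derivations. Take an extension for these, and apply Proposition~\ref{onemore} to $\delta=\partial_m$.
\end{proof}

\subsection*{Enlarging the residue field}
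\emph{In this subsection $\Gamma\ne\{0\}$.} For one derivation, any differential extension of $k$ can be lifted \cite[Corollary~6.3.3]{ADH}. For several, compatibility conditions that hold over $k$ hold only approximately over $\cO$. We bound the errors uniformly by the argument of Buchberger's criterion, and absorb them in a generic perturbation.

\begin{lemma}\label{residue}
Let $\fa$ be a left ideal of $k[\Theta]$ and let $c\colon\fa\to k$ be $k[\Theta]$-linear. Then $K$ has an extension with value group $\Gamma$ whose residue field contains an element $u$ with $Au=c(A)$ for all $A\in\fa$.
\end{lemma}
\begin{proof}
Take monic $A_1,\dots,A_p\in\fa$ whose leading monomials $\mu_1,\dots,\mu_p$ generate the monoid ideal $\lm(\fa)$. They generate $\fa$. Let $N$ be the $\cO$-span of $1$ and the $\theta Y$. Lift $A_j(Y)-c(A_j)$ to $F_j\in N$ with leading term $\mu_jY$. For each $\theta\in\lm(\fa)$ choose one derivative $F_\theta=\sigma F_j$ with $\sigma\mu_j=\theta$. Then $N=N_0\oplus N_1$, where $N_1$ is spanned by the $F_\theta$, and $N_0$ by $1$ and the $\theta Y$ with $\theta\notin\lm(\fa)$. Let $\pi\colon N\to N_0$ be the projection.

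The reduction of any $\pi(\sigma F_j)$ has the form $A(Y)-c(A)$ with $A\in\fa$ having no monomial in $\lm(\fa)$. Hence it is zero. Consider the finitely many $\pi(\sigma F_j)$ for which $\sigma\mu_j$ divides $\mu_1\cdots\mu_p$. Take $b\in\fo$ such that all their coefficients lie in $b\cO$, and let $\fb$ be the ideal of $\cO$ generated by the $\theta b$.

\medskip\noindent
\emph{Claim 1: $\sigma F_j\in N_1+\fb N$ for all $\sigma$ and $j$. Hence $\partial_iN_1\subseteq N_1+\fb N$.}

\medskip\noindent
We use induction on $\theta=\sigma\mu_j$. Say $F_\theta$ is a derivative of $F_l$. Let $\theta_0=\sigma_0\mu_j=\tau_0\mu_l$ be the least common multiple of $\mu_j$ and $\mu_l$, and write $\theta=\rho\theta_0$. Then $\sigma F_j-F_\theta=\rho G$ with $G=\sigma_0F_j-\tau_0F_l$. We have $\pi G\in\fb N$, and $G-\pi G$ is an $\cO$-linear combination of $F_{\theta'}$ with $\theta'<\theta_0$. So modulo $\fb N$, $\rho G$ is an $\cO$-linear combination of derivatives of $F_1,\dots,F_p$ with leading monomials less than $\theta$. The inductive hypothesis applies to these.

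\medskip\noindent
\emph{Claim 2: There is a nonzero $g\in\fo$ with $\theta(1/g)\fb\subseteq\cO$ for all $\theta$.}

\medskip\noindent
If $f\fb\subseteq\cO$, then $\partial_i(f)\fb\subseteq\cO$ by the Leibniz rule. So it suffices to have $\fb\subseteq g\cO$. This is clear if $b=0$ or $\Gamma$ has a least positive element. Otherwise take $g$ with $0<2vg\le vb$. Given $\theta\in\Theta_n$ with $n\ge1$, write $b=z^{2n}$ in an algebraic extension of $K$. The derivations remain small there \cite[Proposition~6.2.1]{ADH}, so $\theta b\preceq z^n\preceq g$.

\medskip\noindent
Let $R=K[\theta Y:\theta\notin\lm(\fa)]$. Put $x_\theta=\pi(\theta Y)$, and extend $\pi$ to the $K$-algebra morphism $K\{Y\}\to R$ with $\theta Y\mapsto x_\theta$. The maps $\partial_i^*=\pi\circ\partial_i$ are derivations of $R$; they need not commute. By Claim~1,
$$e_{i,\theta}\ :=\ x_{\partial_i\theta}-\partial_i^*x_\theta\ =\ \pi\partial_i(\theta Y-x_\theta)\ \in\ \fb N_0.$$
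By Claim~2, $w_i=M_{1/g}(e_{i,\theta})_{\theta\in\Theta}$ has its entries in $N_0$. Extend $\partial_i^*$ to $R[Z_\theta:\theta\in\Theta]$ by $\partial_i^*Z_\theta=Z_{\partial_i\theta}+w_{i,\theta}$. Then
$$\partial_i^*(x+M_gZ)_\theta\ =\ (x+M_gZ)_{\partial_i\theta}.$$
So the injective morphism $P\mapsto P(x+M_gZ)$ from $K\{Y\}$ to $R[Z]$ turns $\partial_i$ into $\partial_i^*$.

Pull back the gaussian valuation along this morphism to the fraction field of $K\{Y\}$. The value group is $\Gamma$. Each $\partial_i^*$ preserves the polynomials with coefficients in $\cO$, and those with coefficients in $\fo$. By the quotient rule, the commuting derivations $\partial_i$ are therefore small. Finally, $Y\preceq1$, and $F_j\prec1$ because $\pi F_j\in\fb N$ and $M_g\prec1$. So $u=\bar Y$ has the desired property.
\end{proof}

\begin{cor}\label{injres}
$K$ has an extension with value group $\Gamma$ and injective residue field.
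\end{cor}
\begin{proof}
A pair $(\fa,c)$ as in the lemma extends by scalars to any differential field extension of $k$. So transfinite iteration gives a chain $K=K_0\subseteq K_1\subseteq\cdots$ with value group $\Gamma$ such that every pair over $\res K_n$ has a solution in $\res K_{n+1}$. Left ideals are finitely generated, so every pair over the residue field of the union comes from a pair over some $\res K_n$. Now use (I1).
\end{proof}

\subsection*{Proof of existence}
Suppose $\id k\le1$. If $\Gamma=\{0\}$, then $K$ is spherically complete. Otherwise Corollaries~\ref{injres} and~\ref{existinj} give a spherically complete extension $E$ of $K$ with value group $\Gamma$ and injective residue field $\kappa$. By (I3), $\kappa$ is injective over $k[\Theta]$, and so is $\kappa/k$ by (I2). Theorem~\ref{lift} yields a spherically complete immediate extension of $K$. \qed

\begin{remark}
The main theorem of \cite{Max} follows in its original form. Let $\delta$ be a continuous derivation of a valued field $K$ of equicharacteristic zero, and let $L$ be a spherically complete immediate valued field extension. Continuity means that $\delta\fo\subseteq\phi\fo$ for some $\phi\in K^\times$. For each such $\phi$, let $C_\phi$ be the set of derivations of $L$ that extend $\delta$ and map $\fo_L$ into $\phi\fo_L$. It is nonempty by Proposition~\ref{onemore} for $m=0$, applied to $\phi^{-1}\delta$.

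The $C_\phi$ form a chain of cosets of closed $\cO_L$-submodules of the product $L^L$, with $L$ discrete. Since $L$ is a linearly compact $\cO_L$-module, so is this product \cite{Ze}. Hence the $C_\phi$ have a common element, and it makes $L$ a strict extension by \cite[Lemma~1.5]{Max}.
\end{remark}

\section{Uniqueness}

\begin{theorem}\label{unique}
If $k$ is injective, then any two spherically complete immediate extensions $L_1$ and $L_2$ of $K$ are isomorphic over $K$.
\end{theorem}
\begin{proof}
Let $E=L_1\times L_2$, with $K$ embedded diagonally and $v(f_1,f_2)=\min(vf_1,vf_2)$. This is a spherically complete valued differential $K$-algebra, and $(\res E)/k=(k\times k)/k\cong k$. Take $L\subseteq E$ as in Theorem~\ref{lift}. If $(f_1,f_2)\sim a\in K^\times$, then $f_1\sim a$ and $f_2\sim a$. So the projections $L\to L_i$ are embeddings of valued differential fields over $K$. They are onto, since $L$ has no proper immediate extension.
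\end{proof}

\noindent
As in \cite{DP}, for $m=1$ we call $K$ \emph{differential-algebraically maximal} if it has no proper immediate differentially algebraic extension.

\begin{cor}\label{dalg}
Suppose $m=1$ and $k$ is linearly surjective. Then any two immediate differentially algebraic extensions of $K$ that are differential-algebraically maximal are isomorphic over $K$.
\end{cor}
\begin{proof}
Let $F$ be such an extension and $L$ a spherically complete immediate extension of $F$. By maximality, $F$ is the field of all elements of $L$ that are differentially algebraic over $K$. By Theorem~\ref{unique}, $L$ is determined by $K$ up to isomorphism.
\end{proof}

\section{Nonexistence and Nonuniqueness}\label{sec:counter}

\noindent
\emph{In this section $m\ge1$, and $\kappa\supseteq k$ are arbitrary differential fields of characteristic zero.} We prove the ``only if'' halves of the main theorem. The idea of perturbing the right side of a linear equation comes from \cite[Section~8]{Max}.

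\subsection*{A generic series}
Take $\Q$-linearly independent real numbers $\gamma_0<\gamma_1<\cdots$ tending to $0$, and let $\Gamma$ be the group they generate. Take an additive map $e\colon\Gamma\to\Z^m$ such that every element of $\Z^m$ equals $e(\gamma_n)$ for infinitely many $n$. The Hahn field $\kappa((t^\Gamma))$ is a spherically complete valued differential field under
$$\partial_i\sum_\gamma f_\gamma t^\gamma\ =\ \sum_\gamma\big(\partial_if_\gamma+e_i(\gamma)f_\gamma\big)t^\gamma.$$
Put $K_0=k(t^\Gamma)$, $\ell=\sum_nt^{\gamma_n}$, and $a_n=\sum_{i<n}t^{\gamma_i}$.

\begin{lemma}\label{generic}
Every $P\in K_0[X_\theta:\theta\in\Theta_r]$ is stable at $j_r\ell$, with $K_0$ as the base field.
\end{lemma}
\begin{proof}
Let $\Gamma_n=\sum_{i<n}\Z\gamma_i$. We may assume $P\ne0$ has its coefficients in $k[t^{\Gamma_N}]$. For $n\ge N$ put $P_n=P(j_ra_n+t^{\gamma_n}Z)$. Its nonzero coefficients in degree $d$ have valuations in $\Gamma_n+d\gamma_n$, and these cosets are disjoint for distinct $d$. Hence $P_n\sim t^{vP_n}H_n$ for a homogeneous $H_n\in k[Z]$.

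We have $j_r(t^{\gamma_n})=t^{\gamma_n}p_n$, where $p_n$ is the vector of all monomials of degree at most $r$ evaluated at $e(\gamma_n)$. Thus
$$P_{n+1}(Z)\ =\ P_n(p_n+t^{\gamma_{n+1}-\gamma_n}Z).$$
Let $\mu\le\deg H_n$ be the least degree of a monomial of $H_n(p_n+Z)$. Then $\deg H_{n+1}\le\mu$, and in case of equality $H_{n+1}$ is the part of degree $\mu$ of $H_n(p_n+Z)$. So $\deg H_n$ is eventually constant, and from then on $H_{n+1}=H_n(p_n+Z)=H_n$.

The eventual value $H$ of $H_n$ is invariant under translation by $p_n$ for all large $n$. In characteristic zero it is then invariant under their $k$-linear span. This span is $k^{\Theta_r}$, since no nonzero polynomial vanishes on $\Z^m$. Hence $H$ is constant. As $j_r\ell-j_ra_n\preceq t^{\gamma_n}$ and $1\prec t^{\gamma_n}$, we get $P(j_r\ell+Z)\sim t^{vP_n}H$ for large $n$.
\end{proof}

\noindent
So the $\theta\ell$ are algebraically independent over $K_0$, and every $k$-linear map $c\colon k[\Theta]\to\kappa$ yields a valued field embedding over $K_0$,
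$$\sigma_c\colon K_0(\theta\ell:\theta\in\Theta)\to\kappa((t^\Gamma)),\qquad\sigma_c(A\ell)=A\ell+c(A)\quad(A\in k[\Theta]).$$
Its domain and its image are immediate over $K_0$.

\subsection*{The counterexamples}

\begin{prop}
If $\id k\ge1$, then some valued differential field with residue field $k$ has two spherically complete immediate extensions that are not isomorphic over it.
\end{prop}
\begin{proof}
By (I1) there are a left ideal $\fa$ and a $k[\Theta]$-linear map $c\colon\fa\to k$ that is not of the form $A\mapsto Au$ with $u\in k$. Extend $c$ to a $k$-linear map on $k[\Theta]$, and take $\kappa=k$. The field $K=K_0(A\ell:A\in\fa)$ is a differential subfield of $L=k((t^\Gamma))$, and $\sigma_c$ commutes with the derivations on $K$. So the inclusion and $\sigma_c$ make $L$ a spherically complete immediate extension of $K$ in two ways.

An isomorphism between them would be a differential automorphism $\tau$ of $L$ that agrees with $\sigma_c$ on $K$. Then $A(\tau\ell-\ell)=c(A)$ for all $A\in\fa$. The coefficient $u\in k$ of $t^0$ in $\tau\ell-\ell$ would satisfy $Au=c(A)$ for all $A\in\fa$, a contradiction.
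\end{proof}

\begin{prop}\label{nonexist}
If $\id k\ge2$, then some valued differential field with residue field $k$ has no spherically complete immediate extension.
\end{prop}
\begin{proof}
Corollary~\ref{injres} for $K_0$ provides an injective differential field $\kappa\supseteq k$. By (I3), (I2), and (I1), there are a left ideal $\fa$ of $k[\Theta]$ and a $k[\Theta]$-linear map $\chi\colon\fa\to\kappa/k$ that is not of the form $A\mapsto Au+k$ with $u\in\kappa$. Take a $k$-linear $c\colon k[\Theta]\to\kappa$ that lifts $\chi$ on $\fa$. For $A\in\fa$ put $b_A=A\ell+c(A)$. Then
\begin{equation}\label{defect}
\partial_ib_A-b_{\partial_iA}\ =\ \partial_ic(A)-c(\partial_iA)\ \in\ k.
\end{equation}
So $K=K_0(b_A:A\in\fa)$ is a valued differential subfield of $\kappa((t^\Gamma))$. It lies in the image of $\sigma_c$, and hence has residue field $k$ and value group $\Gamma$.

Suppose $L$ is a spherically complete immediate extension of $K$. Take $y\in L$ with $y-a_n\preceq t^{\gamma_n}$ for all $n$. The module $t^{\gamma_n}\cO_L$ is closed under the derivations, so for $A\in\fa$,
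$$Ay-b_A\ =\ A(y-a_n)-(b_A-Aa_n)\ \preceq\ t^{\gamma_n}.$$
Since $\gamma_n\to0$, this gives $Ay-b_A\preceq1$. Let $d(A)\in k$ be its residue. The map $d$ is $k$-linear, and by \eqref{defect} the map $c+d\colon\fa\to\kappa$ is $k[\Theta]$-linear. As $\kappa$ is injective over $k[\Theta]$, there is $u\in\kappa$ with $c(A)+d(A)=Au$ for all $A\in\fa$. Then $\chi(A)=Au+k$, a contradiction.
\end{proof}

\noindent
This completes the proof of the main theorem. For $m=2$ we have $\operatorname{Ext}^2_{k[\Theta]}(k,k)\cong k/(\partial_1k+\partial_2k)$. So Proposition~\ref{nonexist} applies to $\Q$, and to $\Q(x_1,x_2)$ with its partial derivatives, where $1/(x_1x_2)$ has nonzero class.

\subsection*{The value group $\Z^2$}
Let $m=1$ and $k=\Q(x)$ with $\partial=d/dx$. Give $L=k((t))((s))$ its lexicographic valuation and let $\partial$ act on the coefficients in $k$. Then $L$ is a spherically complete immediate extension of $K=k(t,s)$, whose value group is $\Z^2$.

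The series $z=\sum_nt^n/n!$ is transcendental over $k(t)$. So there is a $k(t)$-linear derivation $D$ of $k((t))$ with $Dz=1/x$. Extend $D$ coefficientwise to $L$. Then $\partial^*=\partial+sD$ agrees with $\partial$ on $K$. It is small, since $sD$ maps $k((t))[[s]]$ into $\fo_L$. We have $\partial^*z=s/x$, whereas $s/x\notin\partial L$. Thus $(L,\partial)$ and $(L,\partial^*)$ are not isomorphic over $K$. Both are strict extensions by \cite[Lemma~1.3]{Max}.

\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton Univ. Press, 2017.

\bibitem{Max} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Maximal immediate extensions of valued differential fields}, arXiv:1701.06691.

\bibitem{DP} L. van den Dries, N. Pynn-Coates, \emph{On the uniqueness of maximal immediate extensions of valued differential fields}, arXiv:1707.07034.

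\bibitem{HH} J. Herzog, T. Hibi, \emph{Monomial Ideals}, Grad. Texts in Math. 260, Springer, 2011.

\bibitem{Ka} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{Kr} W. Krull, \emph{Allgemeine Bewertungstheorie}, J. Reine Angew. Math. 167 (1932), 160--196.

\bibitem{Mac} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. 26 (1927), 531--555.

\bibitem{Pr} S. Prie\ss-Crampe, \emph{Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume}, Results Math. 18 (1990), 178--186.

\bibitem{PC} N. Pynn-Coates, \emph{Differential-henselianity and maximality of asymptotic valued differential fields}, arXiv:1805.05890.

\bibitem{Sc} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic 65 (2000), 1758--1784.

\bibitem{Ze} D. Zelinsky, \emph{Linearly compact modules and rings}, Amer. J. Math. 75 (1953), 79--90.

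\end{thebibliography}

\end{document}
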